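\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
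\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\isom}{\xrightarrow{\sim}}

\begin{document}

\title[Frobenius-projective structures via Wronskians]
{Frobenius-projective and Frobenius-affine structures via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of Wakabayashi's paper on projective and affine structures in positive characteristic. The correspondence with dormant indigenous modules is obtained by normalizing the Wronskian of a chart. This argument is local, uses no cohomology, and treats finite and infinite level together. The Chern class formulas follow in a few lines. Finally, we characterize projective space by the presence of a rational curve without using Mori's characterization of projective space.
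\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the theory of \emph{Frobenius-projective} and \emph{Frobenius-affine structures} that Y.~Wakabayashi developed in \cite{Wak1}. We reprove Theorems A, B and C of that paper, working directly with coordinate charts.

\subsection{Review of the complex case}

A projective (resp., affine) structure on a complex $n$-fold is given by an atlas whose transition maps are projective (resp., affine) transformations. A classical device makes the projective case linear: one multiplies the homogeneous coordinates $(1,z_1,\dots,z_n)$ of each chart by $(dz_1\wedge\dots\wedge dz_n)^{-1/(n+1)}$. Changes of chart then act by constant matrices. We refer to Gunning \cite{Gun} for this theory and for the resulting relations among Chern classes. A compact K\"ahler manifold with a projective structure is a projective space if it is simply connected (cf.~\cite{KO}) or contains a rational curve (cf.~\cite{JR}).

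\subsection{Previous works in positive characteristic}

In characteristic $p$, the role of the constants is played by $p^N$-th powers. The resulting structures were introduced on curves by Hoshi (cf.~\cite{Hos1}, \cite{Hos2}), and in arbitrary dimension and at infinite level in \cite{Wak1}.

The proof of the correspondence in \cite{Wak1} has three stages. First, charts are compared with stratified principal bundles through the theory of Cartan geometries in \cite{Wak2}. Next, the structure group is lifted from $\PGL_{n+1}$ to $\GL_{n+1}$, using Brauer classes and the finiteness of $H^2_{\text{\'et}}(X,\mu_{n+1})$. Last, infinite level is reached on proper varieties by rigidifying the modules and passing to a limit. We replace all three stages by the classical device above. It works because a unit is a $p^N$-th power as soon as its $(n+1)$-st power is, provided that $p\nmid n+1$.

Several ingredients are borrowed. Theta characteristics of level $N$, and the exact sequence behind the Chern class formula, are taken from \cite{Wak1}. On curves, the description of dormant opers by subsheaves of the Frobenius direct image of a line bundle is well known (cf.~\cite{JP}). The sources of the arguments with rational curves are given in Section \ref{S5}.

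\subsection{Results in this paper}

Let $X$ be a smooth variety of dimension $n>0$ over an algebraically closed field $k$ of characteristic $p>0$, and let $N\in\bZ_{>0}\sqcup\{\infty\}$. Write $\mathrm{Proj}_N$ (resp., $\mathrm{Aff}_N$) for the set of $F^N$-projective (resp., $F^N$-affine) structures on $X$. Write $\overline{\mathrm{ID}}_{N-1}$ (resp., $\overline{\mathrm{AID}}_{N-1}$) for the set of dormant indigenous (resp., affine-indigenous) $\cD_X^{(N-1)}$-modules, taken up to isomorphism and tensor product with dormant invertible modules. The definitions are recalled below.

\begin{intthm}[cf.~Section \ref{S42}]\label{TA}
\leavevmode
\begin{itemize}
\item[(i)] Assume that $p\nmid n+1$ and, if $N=\infty$, that $X$ has an $F^\infty$-theta characteristic. Then there is a canonical bijection $\overline{\mathrm{ID}}_{N-1}\isom\mathrm{Proj}_N$.
\item[(ii)] There is a canonical bijection $\overline{\mathrm{AID}}_{N-1}\isom\mathrm{Aff}_N$.
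\end{itemize}
\end{intthm}

This is the full statement of \cite[Theorem A]{Wak1}, namely \cite[Theorem 4.3.3 and Proposition 4.5.5]{Wak1}, with the quasi-projectivity and properness assumptions removed. The theta characteristic is not mentioned in the introduction of \cite{Wak1}, but it is a hypothesis of Proposition 4.5.5 there. Without it the left-hand side of (i) is empty (cf.~Remark \ref{Rtheta}).

\begin{intthm}[cf.~Section \ref{S43}]\label{TB}
Let $X$ be quasi-projective and $N$ finite. Take Chern classes in the Chow ring, or in crystalline cohomology over $W=W(k)$ or $W_N=W/p^N$.
\begin{itemize}
\item[(i)] If $p\nmid n+1$ and $\mathrm{Proj}_N\neq\emptyset$, then for all $l>0$,
\[
c_l(X)\equiv\frac{1}{(n+1)^l}\binom{n+1}{l}c_1(X)^l \pmod{p^N}.
\]
\item[(ii)] If $\mathrm{Aff}_N\neq\emptyset$, then $c_l(X)\equiv0\pmod{p^{lN}}$ for all $l>0$.
\end{itemize}
If $X$ is projective and the hypothesis of \textup{(i)} or \textup{(ii)} holds with $N=\infty$, then the corresponding congruence is an equality in $H^{2l}_{\mathrm{crys}}(X/W)$.
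\end{intthm}

\begin{intthm}[cf.~Section \ref{S5}]\label{TC}
Let $p$ and $n$ be arbitrary.
\begin{itemize}
\item[(i)] On $\bP^n$ there is a unique $F^\infty$-projective structure and no $F^\infty$-affine structure. On $\bA^n$ there are structures of both kinds.
\item[(ii)] Let $X$ be projective with $\mathrm{Proj}_\infty\neq\emptyset$. Assume that $X$ contains a rational curve, or that its \'etale or its stratified fundamental group is trivial. Then $X\cong\bP^n$. In particular, this holds if $X$ is Fano.
\end{itemize}
\end{intthm}

The only result quoted for Theorem \ref{TA} is Frobenius descent. Two deep theorems are quoted for Theorem \ref{TC}, each exactly as in \cite{Wak1} and only to pass from one hypothesis to another. They are the theorem of Esnault and Mehta, for the \'etale fundamental group, and the existence of rational curves on Fano varieties. We use neither Mori's characterization of $\bP^n$ (cf.~\cite{Mor}) nor the triviality criteria of \cite{BS}, on which the original proof depends.

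\subsection{Notation and Conventions}

Varieties are integral. Sheaves are taken on the small \'etale site, and ``locally'' refers to that topology. We write $\cO$, $\cT_X$ and $\omega$ for the structure sheaf, the tangent bundle and the canonical bundle, and $F$ for the absolute Frobenius.

For finite $N$, put $q=p^N$ and let $\cO_N\subseteq\cO$ be the subsheaf of $q$-th powers. It is the structure sheaf of the $N$-th Frobenius twist of $X$, and all derivations vanish on it.

\section{$F^N$-projective and $F^N$-affine structures}

In this section, we introduce the Wronskian and recall the two kinds of structures.

\subsection{Wronskians}

Let $s$ be a column of $n+1$ local sections of a line bundle $\cL$. Choose a generator $e$ of $\cL$ and \'etale coordinates $t_1,\dots,t_n$, and write $s=ve$ with $v\in\cO^{n+1}$. Put
\[
\Wr(s):=\det(v,\partial_1v,\dots,\partial_nv)\;e^{n+1}\otimes dt_1\wedge\dots\wedge dt_n\ \in\ \cL^{n+1}\otimes\omega .
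\]
The chain rule and the Leibniz rule show that $\Wr(s)$ is independent of the choices, and that
\begin{equation}\label{EW}
\Wr(\lambda gs)=\lambda^{n+1}\det(g)\Wr(s)\qquad(\lambda\in\cO,\ g\in\Mat_{n+1}(\cO_1)).
\end{equation}

Call $s$ \textbf{nondegenerate} if $\Wr(s)$ generates $\cL^{n+1}\otimes\omega$. Since $\Wr(1,f_1,\dots,f_n)=df_1\wedge\dots\wedge df_n$, this means that $s$ vanishes nowhere and defines an \'etale map $[s]$ to $\bP^n$. The entries of a nondegenerate column are linearly independent over $\cO_1$, because a row $c$ over $\cO_1$ with $cv=0$ also satisfies $c\,\partial_iv=0$ for all $i$.

\begin{lemma}\label{Lfree}
Assume that $(n,q)\neq(1,2)$. If $s$ is nondegenerate and $gs=\lambda s$ with $g\in\Mat_{n+1}(\cO_N)$ and $\lambda\in\cO$, then $\lambda\in\cO_N$ and $g$ is the scalar matrix $\lambda$.
\end{lemma}

\begin{proof}
After permuting and rescaling the entries, we may assume that $s=(1,t_1,\dots,t_n)$ for \'etale coordinates $t_i$. The monomials in the $t_i$ with all exponents less than $q$ form a basis of $\cO$ over $\cO_N$. By hypothesis $\lambda=c_0+\sum_j c_jt_j$ with coefficients in $\cO_N$, and every $\lambda t_i$ has the same shape. Given $j>0$, take $i=j$ if $q>2$, and $i\neq j$ otherwise. The coefficient of the basis element $t_it_j$ in $\lambda t_i$ is $c_j$, so $c_j=0$. Hence $\lambda\in\cO_N$, and $g=\lambda$ by linear independence.
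\end{proof}

\subsection{Structures of finite and infinite level}

A projective (resp., affine) \textbf{chart} is an \'etale map from an \'etale $X$-scheme to $\bP^n$ (resp., $\bA^n$). By \eqref{EW}, the sheaf of groups $\PGL_{n+1}(\cO_N)$ (resp., $\cO_N^n\rtimes\GL_n(\cO_N)$) acts on the sheaf of charts.

\begin{defi}[cf.~{\cite[Definitions 2.2.1 and 2.3.1]{Wak1}}]
For finite $N$, an \textbf{$F^N$-projective} (resp., \textbf{$F^N$-affine}) \textbf{structure} is an orbit of this action, that is, a stable subsheaf which is locally nonempty and on which the action is locally transitive. A structure of level $\infty$ is a chain $\cS_1\supseteq\cS_2\supseteq\cdots$ in which $\cS_N$ has level $N$.
\end{defi}

The definition in \cite{Wak1} asks for torsors rather than orbits. These are the same, since the actions are free by Lemma \ref{Lfree} and linear independence. The one exception is the projective case with $(n,q)=(1,2)$. There the action is not free, and ``orbit'' is the reading under which $\bP^1$ carries its standard structure.

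\section{Dormant (affine-)indigenous modules}

In this section, we rewrite a dormant indigenous module as a subsheaf of a line bundle.

\subsection{Frobenius descent}

For finite $N$, a \textbf{lattice of level $N$} in a vector bundle $\cV$ is an $\cO_N$-submodule $\cV_N\subseteq\cV$ that is locally spanned by a frame of $\cV$. Such frames exist Zariski locally, by \'etale descent of vector bundles. Sections of $\cV_N$ are called \textbf{horizontal}. A lattice of level $\infty$ is a chain $\cV_1\supseteq\cV_2\supseteq\cdots$ of lattices of levels $1,2,\dots$.

Let $\cD_X^{(N-1)}$ be Berthelot's ring of differential operators of level $N-1$ (Grothendieck's ring if $N=\infty$). A vector bundle with an action of this ring is \textbf{dormant} if $N=\infty$, or if its $p$-$(N-1)$-curvature vanishes, i.e., if every operator that kills $\cO$ kills it. We use the following form of Cartier's descent theorem (cf.~\cite[Corollary 3.2.4]{LSQ} for finite $N$, and \cite[Theorem 1.3]{Gie} for $N=\infty$).

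\begin{quote}
\emph{Dormant $\cD_X^{(N-1)}$-modules are equivalent, as a tensor category, to vector bundles with a lattice of level $N$. In a horizontal frame, the operators act coordinatewise.}
\end{quote}

\subsection{Indigenous modules and linear systems}

\begin{defi}[cf.~{\cite[Definitions 3.3.1 and 3.3.2]{Wak1}}]
An \textbf{indigenous} module is a $\cD_X^{(N-1)}$-module $\cV$ with a line subbundle $\cN$ such that the Kodaira--Spencer map
\[
\cT_X\otimes\cN\to\cV/\cN,\qquad\partial\otimes\nu\mapsto\partial\nu,
\]
is an isomorphism. An \textbf{affine-indigenous} module carries in addition an $\cO$-linear retraction $\delta\colon\cV\to\cN$ whose kernel is a $\cD_X^{(N-1)}$-submodule.
\end{defi}

\begin{defi}
For finite $N$, a \textbf{linear system of level $N$} is a line bundle $\cL$ with an $\cO_N$-submodule $\cE\subseteq\cL$ that is locally spanned by the entries of a nondegenerate column. A linear system of level $\infty$ is a chain $\cE_1\supseteq\cE_2\supseteq\cdots$ of linear systems of levels $1,2,\dots$ in one line bundle.
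\end{defi}

Such an $\cE$ is locally free of rank $n+1$ over $\cO_N$. By \eqref{EW}, its bases are exactly the nondegenerate columns with entries in $\cE$. In particular, in a chain every basis of $\cE_{N+1}$ is a basis of $\cE_N$. The \textbf{twist} of $(\cL,\cE)$ by a line bundle $\cM$ with lattice $\cM_N$ is $(\cM\otimes\cL,\ \cM_N\otimes_{\cO_N}\cE)$.

\begin{prop}\label{Pdict}
Isomorphism classes of dormant indigenous $\cD_X^{(N-1)}$-modules correspond bijectively to those of linear systems $(\cL,\cE)$ of level $N$. Here $\cL=\cN^\vee$, and tensoring with $\cM$ corresponds to twisting by $\cM^\vee$. The retractions $\delta$ that make the module affine-indigenous correspond to the lattices $\cL_N$ of $\cL$ contained in $\cE$.
\end{prop}

\begin{proof}
Let $N$ be finite. Let $\cN$ be a line subbundle of a dormant module $\cV$, and let $\rho\colon\cV^\vee\to\cL:=\cN^\vee$ be the restriction map. In a horizontal frame, a generator $\nu$ of $\cN$ is a column of functions $v$, and $\rho$ sends the dual frame to $s=v\nu^\vee$. The Kodaira--Spencer map is an isomorphism exactly when $v,\partial_1v,\dots,\partial_nv$ is a frame, that is, when $\cV$ has rank $n+1$ and $s$ is nondegenerate. In that case $\rho$ maps $\cV_N^\vee$ isomorphically onto a linear system $\cE\subseteq\cL$. The inverse construction takes $\cV^\vee:=\cO\otimes_{\cO_N}\cE$, with lattice $\cE$ and with $\rho$ the multiplication map. The assertion about twists is clear.

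A retraction $\delta$ amounts to a section $\sigma=\delta^\vee$ of $\rho$. The kernel of $\delta$ is a submodule exactly when $\delta$ is $\cD_X^{(N-1)}$-linear for some action on $\cN$, which is then unique and dormant. By descent, this says that $\sigma(\cL_N)\subseteq\cV_N^\vee$ for a unique lattice $\cL_N$. Applying $\rho$ gives $\cL_N\subseteq\cE$, and $\sigma$ is the $\cO$-linear extension of this inclusion. Conversely, every such inclusion extends to a section of $\rho$.

For $N=\infty$, apply these constructions to each member of the chain. The bundle $\cO\otimes_{\cO_N}\cE_N$ does not depend on $N$, since a basis of $\cE_{N+1}$ is a basis of $\cE_N$.
\end{proof}

\section{The correspondence and the Chern class formulas}

In this section, we prove Theorems \ref{TA} and \ref{TB}.

\subsection{Theta characteristics}

An \textbf{$F^N$-theta characteristic} is a line bundle $\cL$ together with a lattice $\Lambda$ of level $N$ in $\cL^{n+1}\otimes\omega$. This is \cite[Definition 4.4.1]{Wak1}, written in terms of the dual line bundle.

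One exists whenever $N$ is finite and $p\nmid n+1$ (cf.~\cite[Remark 4.4.4]{Wak1}). Indeed, choose integers with $(n+1)a+1=bq$ and put $\cL=\omega^a$. Then $\cL^{n+1}\otimes\omega=(\omega^b)^q$, and the $q$-th powers of the sections of $\omega^b$ form a lattice.

\subsection{Correspondence via Wronskians}\label{S42}

\begin{proof}[Proof of Theorem \ref{TA}]
By Proposition \ref{Pdict}, we may work with linear systems up to twist. We first take $N$ finite.

(i) The charts $[s]$, where $s$ runs through the local bases of $\cE$, form an $F^N$-projective structure $\zeta(\cL,\cE)$. It does not change under twisting. In terms of the module, these charts are obtained by reading the line $\cN$ in horizontal frames, so $\zeta$ is the projectivization map of \cite[Section 4.1]{Wak1}.

\emph{Surjectivity.} Let $\cS$ be an $F^N$-projective structure, and fix a theta characteristic $(\cL,\Lambda)$. Call a nondegenerate column $s$ in $\cL$ \emph{normalized} if
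\[
[s]\in\cS\qquad\text{and}\qquad\Wr(s)\ \text{generates}\ \Lambda .
\]
Normalized columns exist locally by \eqref{EW}, because units have $(n+1)$-st roots in the \'etale topology. Any two are locally related by $s'=\lambda gs$ with $\lambda\in\cO^\times$ and $g\in\GL_{n+1}(\cO_N)$. Then \eqref{EW} gives $\lambda^{n+1}\in\cO_N^\times$. We also have $\lambda^q\in\cO_N^\times$, and $q$ is prime to $n+1$. Therefore $\lambda\in\cO_N^\times$, and $s$ and $s'$ have the same $\cO_N$-span. These spans glue to a linear system $\cE\subseteq\cL$ with $\zeta(\cL,\cE)=\cS$.

\emph{Injectivity.} Suppose that $\zeta(\cL,\cE)=\zeta(\cL',\cE')$, and put $\cM=\cL'\otimes\cL^{-1}$. Locally there are bases $s$ and $s'$ with $[s]=[s']$, so $\cE'=m\cE$ for some generator $m$ of $\cM$. If $\lambda m$ is another such generator, then $\lambda\cE=\cE$, and Lemma \ref{Lfree} gives $\lambda\in\cO_N^\times$. (The lemma applies because $p\nmid n+1$.) Hence these generators span a lattice $\cM_N$, and $(\cL',\cE')$ is the twist of $(\cL,\cE)$ by $(\cM,\cM_N)$.

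(ii) Given $\cL_N\subseteq\cE\subseteq\cL$, divide $\cE$ by any local generator of $\cL_N$. This identifies the twisting classes of such triples with the linear systems $\cE\subseteq\cO$ that contain $1$. Since $1$ vanishes nowhere, such an $\cE$ locally has a basis $(1,f_1,\dots,f_n)$. The maps $(f_1,\dots,f_n)$ so obtained are affine charts, and they form one orbit of $\cO_N^n\rtimes\GL_n(\cO_N)$. Conversely, for an $F^N$-affine structure, the $\cO_N$-span of $1,f_1,\dots,f_n$ is independent of the chart $(f_1,\dots,f_n)$. The two constructions are mutually inverse.

Finally, each construction respects chains. In (i), a column normalized at level $N+1$ is normalized at level $N$, and a generator $m$ that serves at level $N+1$ serves at level $N$. In (ii), a basis at level $N+1$ is a basis at level $N$. The theorem therefore holds for $N=\infty$ as well.
\end{proof}

\begin{rema}[The hypothesis at infinite level]\label{Rtheta}
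The Wronskians of the bases of a linear system span a lattice in $\cL^{n+1}\otimes\omega$. Hence $\overline{\mathrm{ID}}_\infty$ is empty unless $X$ has an $F^\infty$-theta characteristic.

The set $\mathrm{Proj}_\infty$ need not be empty in that case. For $p\neq3$, let $\Gamma\cong(\bZ/3)^2\subseteq\PGL_3(k)$ be generated by a cyclic permutation matrix and $\mathrm{diag}(1,\epsilon,\epsilon^2)$, where $\epsilon$ is a primitive cube root of unity. It acts freely on the complement $U\subseteq\bP^2$ of a finite set, and $U/\Gamma$ inherits an $F^\infty$-projective structure. An $F^\infty$-theta characteristic would pull back to $\cO(1)|_U$, since $\mathrm{Pic}(U)=\bZ$ has no nonzero infinitely $p$-divisible element. Taking global sections would lift $\Gamma$ to $\GL_3(k)$, which is impossible because the two matrices do not commute. We do not know whether there is a projective example.
\end{rema}

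\subsection{Chern class formulas}\label{S43}

\begin{proof}[Proof of Theorem \ref{TB}]
A bundle $\cV$ with a lattice of finite level $N$ has transition matrices whose entries are $q$-th powers. Thus $\cV\cong F^{N*}\cV'$ for some bundle $\cV'$. Since $F^{N*}$ raises line bundles to the $q$-th power, the splitting principle gives
\begin{equation}\label{Ec}
c_i(\cV)=q^ic_i(\cV').
\end{equation}
(See \cite{BI} for the formal properties of crystalline Chern classes.)

(i) Theorem \ref{TA} provides a dormant indigenous module $(\cV,\cN)$, and hence an exact sequence $0\to\cO\to\cV\otimes\cN^\vee\to\cT_X\to0$. With $h=c_1(\cN^\vee)$, we obtain
\[
c(X)=c(\cV\otimes\cN^\vee)=\sum_{i=0}^{n+1} c_i(\cV)(1+h)^{n+1-i}\equiv(1+h)^{n+1}\pmod q .
\]
Thus $c_1(X)\equiv(n+1)h$ and $c_l(X)\equiv\binom{n+1}{l}h^l$, as required.

(ii) The differentials $df_1,\dots,df_n$ of the charts span a lattice in $\cT_X^\vee$, so \eqref{Ec} applies to this bundle.

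For $N=\infty$, the congruences hold at every finite level. If $X$ is projective, the $W$-module $H^{2l}_{\mathrm{crys}}(X/W)$ is finitely generated (cf.~\cite[Chapter VII]{Ber}), so an element divisible by all powers of $p$ is zero.
\end{proof}

\section{Characterizations of projective spaces}\label{S5}

In this section, we prove Theorem \ref{TC}. No condition is imposed on $p$ and $n$.

\subsection{Two lemmas on stratified bundles}

A \textbf{stratified bundle} on a variety $Y$ is a vector bundle $\cB$ with a lattice of level $\infty$. Via the $q$-th power isomorphisms $\cO\isom\cO_N$, this is the same as a sequence of vector bundles $\cB^{(0)}=\cB,\cB^{(1)},\dots$ with isomorphisms $F^*\cB^{(N+1)}\cong\cB^{(N)}$. In particular, stratified bundles can be pulled back along any morphism.

From now on, ``horizontal'' means horizontal at all levels. We call $\cB$ \textbf{trivial} if it has a global horizontal frame. Its horizontal rational sections are then the $k$-linear combinations of that frame, because $\bigcap_Nk(Y)^{p^N}=k$. The stratified fundamental group $\pi_1^{\mathrm{str}}(X)$ is trivial exactly when all stratified bundles on $X$ are trivial.

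Both lemmas below are known, and we include short proofs. The first is the usual way to trivialize a bundle along a family of rational curves (cf.~\cite{BS}, \cite{Pan}). The second follows from \cite[Section 2]{Kin}, and a similar argument with stabilizers appears in \cite[Lemma 4.12]{JL}.

\begin{lemma}\label{Lline}
For a smooth variety $H$, every stratified bundle $\cB$ on $H\times\bP^1$ is pulled back from $H$. In particular, stratified bundles on $\bP^1$ are trivial.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection to $H$. On a closed fibre of $\pi$, each $\cB^{(N)}$ is a sum of line bundles whose degrees are divisible by every power of $p$, so it is trivial there. By cohomology and base change, $\cB^{(N)}$ is the pull-back of the vector bundle $\pi_*\cB^{(N)}$. The isomorphisms $F^*\cB^{(N+1)}\cong\cB^{(N)}$ descend, since $\pi^*$ is fully faithful on vector bundles and commutes with $F^*$.
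\end{proof}

\begin{lemma}\label{Lcover}
If a stratified bundle $\cB$ on $X$ becomes trivial on some variety $H$ that is \'etale over $X$, then it becomes trivial on a connected finite \'etale Galois covering of $X$.
\end{lemma}

\begin{proof}
Choose a finite Galois extension $K/k(X)$ containing $k(H)$, with group $\Gamma$. The horizontal sections of $\cB$ over $K$ form a $k$-vector space $B$, and a basis $b_1,\dots,b_r$ of $B$ is a frame over $K$. The group $\Gamma$ acts on $B$. Replacing $K$ by the fixed field of the kernel, we may assume that the action is faithful. (The $b_i$ remain horizontal, as the $q$-th root of an invariant element is invariant.) Let $X'$ be the normalization of $X$ in $K$.

Consider a nonzero horizontal rational section of a stratified bundle on $X'$. Its order along a prime divisor is the least order of its coordinates in any local frame. In a frame of the lattice of level $N$, these coordinates are $p^N$-th powers. So the order is divisible by every $p^N$, and is therefore zero. Apply this to each $b_i$ and to $b_1\wedge\dots\wedge b_r$. Since $X'$ is normal, it follows that the $b_i$ form a frame on all of $X'$.

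Suppose that $\gamma\in\Gamma$ fixes a closed point of $X'$. For each $b\in B$, the sections $\gamma b$ and $b$ have the same value at that point, so they are equal. Hence $\gamma=1$. Thus $\Gamma$ acts freely, and $X'\to X'/\Gamma=X$ is \'etale.
\end{proof}

\subsection{Characterization I (Fundamental groups)}

Fix an $F^\infty$-projective structure $(\cS_N)_N$ on $X$, and put $G=\PGL_{n+1}$. For $N\geq2$, the sheaf $\cS_N$ is a $G(\cO_N)$-torsor. These torsors are nested, so they all induce the same $G(\cO)$-torsor $\cP$ and are subsheaves of it.

Twist the matrix algebra, on which $G$ acts by conjugation, by these torsors. We obtain a bundle of algebras $\cA$ with a chain of lattices $\cA_N$, which are subrings. (Put $\cA_1=\cO_1\cA_2$.) Thus $\cA$ is a stratified bundle. By the Skolem--Noether theorem, $\cP$ is the sheaf of algebra isomorphisms $\cA\isom\Mat_{n+1}(\cO)$, and $\cS_N$ consists of those that carry $\cA_N$ onto $\Mat_{n+1}(\cO_N)$.

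The next lemma is the analogue of the developing map.

\begin{lemma}\label{Ldev}
Let $f\colon Y\to X$ be a morphism of smooth varieties such that the stratified bundle $f^*\cA$ is trivial.
\begin{itemize}
\item[(i)] If $f$ is \'etale, then some chart $Y\to\bP^n$ belongs to all the $\cS_N$.
\item[(ii)] In general, there is a morphism $u\colon Y\to\bP^n$ with $f^*\cT_X\cong u^*\cT_{\bP^n}$.
\end{itemize}
\end{lemma}

\begin{proof}
The horizontal sections of $f^*\cA$ form a $k$-algebra $A$ with $A\otimes_k\cO_Y=f^*\cA$. Evaluation at a point shows that $A\cong\Mat_{n+1}(k)$. Such an isomorphism gives a global section $\tau$ of $f^*\cP$. If $f$ is \'etale, then $\tau$ lies in every $\cS_N(Y)$ by the description above. This proves (i).

For (ii), take a local chart $\phi\in\cS_2$ and write $\tau=h\cdot f^*\phi$ in the torsor $f^*\cP$, with $h\in G(\cO_Y)$. Put $u=h\cdot(\phi\circ f)$. The differential of $\phi$, followed by the action of $h$ on tangent vectors of $\bP^n$, gives an isomorphism
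\[
h_*\circ f^*(d\phi)\colon f^*\cT_X\isom u^*\cT_{\bP^n}.
\]
If $\phi$ is replaced by $g\phi$ with $g\in G(\cO_2)$, then $h$ becomes $h\cdot(g\circ f)^{-1}$. Also $d\phi$ becomes $g_*\circ d\phi$, because $g$ has zero differential. Hence both $u$ and the isomorphism are independent of $\phi$, and they glue.
\end{proof}

\begin{thm}\label{Tpi}
Let $X$ be projective. If $\pi_1^{\mathrm{str}}(X)$ or $\pi_1^{\textup{\'et}}(X)$ is trivial, then $X\cong\bP^n$.
\end{thm}

\begin{proof}
In the first case $\cA$ is trivial by definition. In the second case we use \cite[Theorem 1.1]{EM}: on a smooth projective variety over $k$ with trivial \'etale fundamental group, every stratified bundle is trivial. Lemma \ref{Ldev}\,(i) now gives an \'etale map $X\to\bP^n$. It is finite because $X$ is projective, and it is an isomorphism because $\bP^n$ is simply connected.
\end{proof}

\subsection{Characterization II (Rational curves)}

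As in \cite{JR} and \cite{Wak1}, we first show that $\cT_X$ is positive along a rational curve. We then deform the curve and apply the preceding lemmas.

\begin{thm}\label{Trat}
If $X$ is projective and contains a rational curve, then some isomorphism $X\isom\bP^n$ belongs to all the $\cS_N$.
\end{thm}

\begin{proof}
Let $f\colon\bP^1\to X$ be the normalization of the curve. By Lemmas \ref{Lline} and \ref{Ldev}\,(ii), we have $f^*\cT_X\cong u^*\cT_{\bP^n}$ for some $u\colon\bP^1\to\bP^n$. This bundle is nontrivial, since it receives the nonzero map $df$ from $\cO(2)$. Hence $u$ is nonconstant. By the Euler sequence, $f^*\cT_X$ is a quotient of $\cO(e)^{n+1}$ for some $e\geq1$. Consequently
\[
H^1(\bP^1,f^*\cT_X(-1))=H^1(\bP^1,f^*\cT_X(-2))=0 .
\]

Consider the scheme of morphisms $\bP^1\to X$ that send $0$ to $f(0)$. Its tangent space at $f$ consists of the sections of $f^*\cT_X$ vanishing at $0$, and the first vanishing shows that it is smooth at $f$ (cf.~\cite[Chapter II, Theorem 1.7]{Kol}). By the second vanishing, evaluation at $\infty$ has surjective differential at $f$. Cutting by local equations, we find a smooth locally closed subvariety $H$ through $f$ on which this evaluation is \'etale. We thus have a morphism
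\[
\Phi\colon H\times\bP^1\to X
\]
that is constant on $H\times\{0\}$ and \'etale on $H\times\{\infty\}$.

By Lemma \ref{Lline}, the restrictions of $\Phi^*\cA$ to these two copies of $H$ are isomorphic as stratified bundles. The first is trivial, hence so is the second. By Lemma \ref{Lcover}, $\cA$ becomes trivial on a connected finite \'etale Galois covering $X'\to X$. By Lemma \ref{Ldev}\,(i), some chart $X'\to\bP^n$ belongs to all the $\cS_N$, and it is an isomorphism as in Theorem \ref{Tpi}. The Galois group acts freely on $X'$, whereas every automorphism of $\bP^n$ has a fixed point. Therefore $X'=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
Assertion (ii) follows from Theorems \ref{Tpi} and \ref{Trat}, together with the fact that every smooth Fano variety contains a rational curve (cf.~\cite[Chapter V, Theorem 1.6]{Kol}).

For (i), the orbits of the identity chart define an $F^\infty$-projective structure on $\bP^n$, which restricts to $\bA^n$. In the same way we get an $F^\infty$-affine structure on $\bA^n$. By Theorem \ref{Trat}, any $F^\infty$-projective structure on $\bP^n$ contains an element of $G(k)$ at all levels. It therefore contains the identity and is the standard structure. Finally, the class $c_1(\bP^n)=n+1\in CH^1(\bP^n)=\bZ$ is not divisible by all powers of $p$, so Theorem \ref{TB}\,(ii) excludes an $F^\infty$-affine structure.
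\end{proof}

\end{document}
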